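\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,hyperref}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Q}[1]{\llbracket #1\rrbracket}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\ZERO}{\mathbf{0}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BDD}{\mathrm{BDD}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}

\title{Recognizing bounded-degree automata networks\\ up to isomorphism is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An automata network is a map $f:Q^n\to Q^n$, over a finite alphabet $Q$, regarded as a dynamical system. Its degree is the largest number of inputs on which a coordinate function $f_i$ depends. Renaming the elements of $Q^n$ preserves the dynamics but may change the degree. How hard is it to decide whether some renaming brings the degree down to $d$? Aracena et al.\ showed that this problem is $\mathsf{coNP}$-hard and in \PSPACE, and suggested that it is \PSPACE-complete. We prove this for all $|Q|\geq 2$ and $d\geq 1$, even when the given network has degree at most $d+1$. Next, we show that the problem remains \PSPACE-hard when $d$ grows with $n$, up to $n-n^\varepsilon$. Finally, under randomized reductions, it is \PSPACE-hard to separate the networks isomorphic to a permutation of the components from those which, under every renaming, have degree above $c\log n$ and circuit size above $n^c$.
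\end{abstract}

\section{Introduction}

Let $Q$ be an alphabet with $q\geq 2$ letters. We write $F(n,q)$ for the set of maps
\[
f:Q^n\to Q^n,\qquad f(x)=(f_1(x),\dots,f_n(x)),
\]
and call them \emph{automata networks}, or just \emph{networks}, with $n$ components. The maps $f_i$ are the \emph{local functions} of $f$. The \emph{dynamics} of $f$ is the digraph on $Q^n$ in which each $x$ points to $f(x)$. Networks $f,h\in F(n,q)$ with isomorphic dynamics are called \emph{isomorphic}, written $f\sim h$. This means that $h=\pi\circ f\circ\pi^{-1}$ for some permutation $\pi$ of $Q^n$.

\medskip
The \emph{degree} $\deg(f)$ is the least $d$ such that each local function depends on at most $d$ inputs; it is the maximum in-degree of the interaction graph of $f$. Small degree is a standard assumption in models of gene regulation \cite{K69}. It is also a design goal for sequential circuits, where one tries to name the states of a machine so as to reduce the dependencies between state variables \cite{H61}.

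\medskip
The choice of names matters. Over $\{0,1\}$, the counter $(x_1,x_2)\mapsto(x_1+1,x_1+x_2)$ has degree two and the network $(x_1,x_2)\mapsto(x_2+1,x_1)$ has degree one, yet both dynamics are a cycle of length four. The quantity that belongs to the dynamics itself is therefore
\[
\Delta(f)=\min\{\deg(h)\mid h\in F(n,q),~h\sim f\}.
\]
Bridoux, Perrot, Picard Marchetto and Richard \cite{BPPR23} used the sizes of pre-images to show that some dynamics force large in-degrees. Aracena, Bridoux, Gadouleau, Guillon, Perrot, Richard and Theyssier \cite{A25} studied the dynamics with bounded $\Delta(f)$, and considered the following problem for fixed $q$ and $d$.
\begin{quote}
$\BDD(q,d)$ (\emph{bounded-degree dynamics}): given a Boolean circuit computing some $f\in F(n,q)$, decide whether $\Delta(f)\leq d$.
\end{quote}
They showed that it is $\mathsf{coNP}$-hard and belongs to \PSPACE. Its exact complexity is one of the two questions raised in their conclusion, where \PSPACE-completeness is put forward as a tempting conjecture. Our main result proves this conjecture.

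\begin{theorem}\label{thm:fixed}
For all $q\geq 2$ and $d\geq 1$, the problem $\BDD(q,d)$ is \PSPACE-complete. It remains so when the input network has degree at most $d+1$ and is given by the tables of its local functions.
\end{theorem}

So the difficulty does not come from the circuits: it is already present when we ask whether each local function can do with one input fewer. The bound $d+1$ is the best possible, since every network of degree at most $d$ is a positive instance.

\medskip
Several neighboring problems are known to capture polynomial space. Examples are reachability in networks of bounded degree \cite{EGHK23}, iteration of reversible circuits \cite{E21}, and equivalence of two sequential circuits under retiming and resynthesis \cite{JB06}. A reduction to $\BDD(q,d)$ has two specific tasks. For positive instances, it must control the whole dynamics, including the configurations that encode no computation. For negative instances, it must exclude every network of degree at most $d$ by a property that shows up only after exponentially many steps, although for $d\geq 2$ the bound $\deg(h^r)\leq d^r$ is void after $\log_2 n$ steps. We deal with the second task by a rigidity lemma: after adding a large star to a dynamics, every realization of degree $d$ has to spend $d-1$ inputs of each non-constant local function on recognizing the star. The hypothesis of this lemma does not involve $d$, which gives the next result.

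\begin{theorem}\label{thm:large}
Let $q\geq 2$ and $\varepsilon>0$. Let $d(n)$ be an integer computable in time polynomial in $n$, with $1\leq d(n)\leq n-n^\varepsilon$ for all large $n$. Given a circuit computing $f\in F(n,q)$, it is \PSPACE-hard to decide whether $\Delta(f)\leq d(n)$.
\end{theorem}

One could still hope to approximate $\Delta(f)$, or to do better with another measure of simplicity. The simplest bijective networks are the \emph{component permutations} $x\mapsto(x_{\pi(1)},\dots,x_{\pi(n)})$, where $\pi$ permutes the indices. Call a class $\mathcal{C}$ of networks over $Q$ \emph{small} if, for some constant $c$ and all large $n$, it has at most $2^{n^c}$ members in $F(n,q)$. Our last result covers all small classes at once. Unlike the first two, it uses a randomized reduction.

\begin{theorem}\label{thm:small}
Let $q\geq 2$, let $\mathcal{C}$ be a small class and let $A\in\PSPACE$. There is a randomized polynomial-time algorithm that maps each word $w$ to a circuit computing a bijection $f\in F(n,q)$ such that:
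\begin{itemize}
\item if $w\in A$, then $f$ is always isomorphic to a component permutation;
\item if $w\notin A$, then with probability at least $1-2^{-n}$ no member of $\mathcal{C}$ is isomorphic to $f$.
\end{itemize}
\end{theorem}

There are at most $(n^dq^{q^d})^n$ networks of degree at most $d$ in $F(n,q)$. Thus, for every constant $c$, the networks that have degree at most $c\log n$ or circuit size at most $n^c$ form a small class. Under randomized reductions, it is consequently \PSPACE-hard to approximate $\Delta(f)$ within a factor $c\log n$, or the least circuit size of a network isomorphic to $f$ within any fixed power of $n$.

\medskip
Section~\ref{sec:fixed} contains the proof of Theorem~\ref{thm:fixed} and most of the work. Its lemmas are reused for Theorem~\ref{thm:large} in Section~\ref{sec:large} and for Theorem~\ref{thm:small} in Section~\ref{sec:small}. Section~\ref{sec:conclusion} lists further consequences and questions.

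\paragraph{Notation and terminology}
Throughout, $q$ is fixed, $\Q{p}=\{0,\dots,p-1\}$ and $Q=\Q{q}$. A \emph{configuration} is an element of $Q^n$, and its indices are the \emph{components}. The constant configurations with values $0$ and $1$ are $\ZERO$ and $\ONE$. The \emph{rank} of a network is the size of its image, and $f\times g$ is the network $(x,y)\mapsto(f(x),g(y))$. Products of maps are compositions, the right factor acting first, and $[\alpha,\beta]=\alpha^{-1}\beta^{-1}\alpha\beta$. For $f\in F(n,q)$ and $r\geq 1$ we set
\[
\mu_r(f)=q^{-n}\,\bigl|\{x\in Q^n\mid f^{r+1}(x)\neq f(x)\}\bigr|.
\]
This number is invariant under isomorphism. When $f$ is a bijection, it is the proportion of configurations moved by $f^r$. A \emph{literal} is a condition of the form $x_j=a$. A \emph{subcube of codimension $d$} is the set of configurations satisfying $d$ given literals on distinct components.

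\section{Fixed degree}\label{sec:fixed}

This section is devoted to Theorem~\ref{thm:fixed}. Membership in \PSPACE\ is due to \cite{A25}; here is a short argument for completeness. The tables of all $h\in F(n,q)$ of degree at most $d$ can be enumerated in polynomial space, so it suffices to test $f\sim h$. Define the type of a periodic configuration as the sequence of rooted trees, up to isomorphism, that hang from its cycle, read along the cycle from that configuration. Then $f\sim h$ if and only if each type occurs equally often in $f$ and in $h$. Tree isomorphism is decidable in logarithmic space \cite{L92}, so this test takes space $O(\log q^n)$, plus the space needed to evaluate $f$ and $h$.

\medskip
For hardness, we start from a quantified Boolean formula
\[
\Phi=\exists v_1\forall v_2\cdots\exists v_{s-1}\forall v_s~\varphi(v_1,\dots,v_s),
\]
where $s$ is even and $\varphi$ is in conjunctive normal form. Deciding whether $\Phi$ is true is \PSPACE-complete \cite{SM73}, and hence so is deciding whether it is false. By adding unused variables, we may assume that $\varphi$ has at most $s$ occurrences of variables and that $s$ exceeds any prescribed constant. From now on, ``polynomial'' means polynomial in $s$.

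\medskip
Our goal is a network $f$ of degree at most $d+1$ such that $\Delta(f)\leq d$ if and only if $\Phi$ is false. After some preparation on reversible circuits, we construct $f$ for $d=1$, and then reduce the general case to that one.

\subsection{Reversible circuits}

If $q\geq 3$, a \emph{gate} is a network that applies a permutation of $Q^2$ to two components. If $q=2$, a \emph{gate} is a network that adds to one component, modulo $2$, a function of two other components. In both cases the remaining components are unchanged, so gates are bijections.

\medskip
Suppose that $\alpha$ is a permutation acting on a block of components, and that $P$ is a condition on the components outside this block. We denote by $\alpha^P$ the bijection that applies $\alpha$ to the block when $P$ holds, and does nothing otherwise. For $\alpha,\beta$ acting on the same block,
\begin{equation}\label{eq:control}
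[\alpha^P,\beta^{P'}]=[\alpha,\beta]^{P\land P'}
\qquad\text{and}\qquad
\alpha^{\neg P}=\alpha\,(\alpha^{-1})^P.
\end{equation}
We use three standard facts on the permutations of a finite set $\Omega$. Every $3$-cycle is a commutator of two transpositions and, if $|\Omega|\geq 5$, also of two $3$-cycles (take supports meeting in exactly one point). If $|\Omega|\geq 5$, any two $3$-cycles are conjugate by an even permutation. Lastly, a set of $3$-cycles whose supports form a connected hypergraph on $\Omega$ generates all the even permutations.

\medskip
The next two lemmas are known in essence. For the first, see \cite{CG75,BKS17}. The second is Barrington's argument \cite{B89}, which Jordan \cite{J13} also applied to reversible circuits. We include proofs because we need them for every alphabet and with no auxiliary component.

\begin{lemma}\label{lem:gates}
Every even permutation of $Q^3$ or $Q^4$ is a product of gates.
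\end{lemma}

\begin{proof}
We begin with $Q^3$. If $q=2$, the transposition of two configurations differing in one component is a gate, so gates generate all the permutations of $Q^3$. If $q\geq 3$, a transposition of $Q$ controlled by one literal is a gate. By \eqref{eq:control} we obtain every $3$-cycle of $Q$ acting on one component and controlled by literals on the other two. These are $3$-cycles of $Q^3$ whose supports form a connected hypergraph, so they generate the even permutations.

\medskip
We turn to $Q^4$. Let $\tau$ be a $3$-cycle of $Q^2$, acting on two components, and let $P,P'$ be literals on the other two. Write $\tau=[\alpha,\beta]$, with transpositions if $q=2$ and with $3$-cycles if $q\geq 3$. Each of $\alpha^P$ and $\beta^{P'}$ involves three components, and is a product of gates by the first paragraph. Hence so is $\tau^{P\land P'}$. These are $3$-cycles of $Q^4$ whose supports form a connected hypergraph, and we conclude as before.
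\end{proof}

\begin{lemma}\label{lem:barrington}
Let $\tau$ be a $3$-cycle of $Q^3$ acting on a block of three components. Let $P$ be a formula of depth $D$, built with $\neg$ and binary $\land$ from literals outside the block. Then $\tau^P$ is a product of $O(4^D)$ gates, which can be listed in time polynomial in $4^D$ and in the number of components.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gates}, there is a constant $C$ such that $\tau$, and $\tau^P$ for any literal $P$, are products of at most $C$ gates. We get at most $C4^D$ gates by induction on $D$. For a negation, use the second identity in \eqref{eq:control}. For a conjunction, write $\tau$ as a commutator of two $3$-cycles and use the first.
\end{proof}

All the conditions used below are obtained from literals by a bounded number of nested negations, conjunctions and disjunctions of polynomial length. They have formulas of depth $O(\log s)$, so Lemma~\ref{lem:barrington} yields polynomially many gates.

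\subsection{Case $d=1$}

Negative instances will be certified by the following variant of the bound on fixed points in \cite{A25}. What matters is that the threshold does not depend on $r$.

\begin{lemma}\label{lem:gap}
If $\Delta(f)\leq 1$ then, for every $r\geq 1$, either $\mu_r(f)=0$ or $\mu_r(f)\geq 1/q$.
\end{lemma}

\begin{proof}
We may assume that $\deg(f)\leq 1$, and then $\deg(f^{r+1})\leq 1$. If $f^{r+1}\neq f$, these networks have distinct local functions $\psi(x_j)$ and $\psi'(x_{j'})$ at some component. If we can take $j=j'$, in particular if one of the two is constant, they disagree for at least one value of $x_j$. Otherwise $j\neq j'$ and $\psi$ is not constant, so for each value of $x_{j'}$ they disagree for at least one value of $x_j$. Either way, $\mu_r(f)\geq 1/q$.
\end{proof}

The construction has four steps. We express the truth value of $\Phi$ as an exponentially long product of permutations of $Q^3$. We run this product along the long cycles of a component permutation. We spread the resulting circuit along a pipeline to make the degree bounded. Finally, we bring the degree down to two.

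\medskip
The first step follows Cai and Furst \cite{CF91}, who applied Barrington's method to polynomial space; we adapt it to a clock with prime radices. Let $p_1<\dots<p_s$ be the first $s$ primes that are at least $5$. They are polynomially bounded. A \emph{time} is a tuple $t\in\Q{p_1}\times\dots\times\Q{p_s}$. Times are ordered lexicographically, and their number is
\[
L=p_1\cdots p_s.
\]
Fix a $3$-cycle $\gamma$ of $Q^3$. Choose $3$-cycles $\gamma_0,\gamma_1$ with $[\gamma_1,\gamma_0]=\gamma^{-1}$, and set $\gamma_2=\gamma_0^{-1}$ and $\gamma_3=\gamma_1^{-1}$. For $a,b\in\{0,1\}$ we then have
\begin{equation}\label{eq:nand}
\gamma\,\gamma_3^b\,\gamma_2^a\,\gamma_1^b\,\gamma_0^a=\gamma^{1-ab}.
\end{equation}
For $0\leq i\leq 3$, let $\theta_i$ be an even permutation with $\theta_i\gamma\theta_i^{-1}=\gamma_i$, and let $\theta_i=\id$ for $i\geq 4$. Given a sequence $w=(w_1,\dots,w_j)$ of non-negative integers, we set $\theta(w)=\theta_{w_1}\cdots\theta_{w_j}$ and we write $\bar w$ for its reduction modulo $2$. A time $t$ is \emph{active} if one of the following holds:
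\begin{itemize}
\item $t_1,\dots,t_s\leq 3$ and $\varphi(\bar t)=1$;
\item for some $1\leq j\leq s$, we have $t_1,\dots,t_{j-1}\leq 3$ and $t_j=\dots=t_s=4$.
\end{itemize}
Let $\lambda(t)=\theta(t)\gamma\theta(t)^{-1}$ if $t$ is active, and $\lambda(t)=\id$ otherwise.

\begin{lemma}\label{lem:word}
The product of the $\lambda(t)$ over all times, earlier times acting first, equals $\gamma$ if $\Phi$ is true and $\id$ if $\Phi$ is false.
\end{lemma}

\begin{proof}
Define $\varphi_j:\{0,1\}^j\to\{0,1\}$ by $\varphi_s=\varphi$ and $\varphi_j(v)=1-\varphi_{j+1}(v,0)\varphi_{j+1}(v,1)$. Then $\varphi_j(v)=1$ if and only if $\exists a\forall b~\varphi_{j+2}(v,a,b)=1$. Since $s$ is even, $\varphi_0$ is the truth value of $\Phi$.

\medskip
For $w\in\Q{4}^j$, let $H(w)$ be the ordered product of the $\lambda(t)$ over the times that begin with $w$. We prove by decreasing induction on $j$ that
\[
H(w)=\theta(w)\,\gamma^{\varphi_j(\bar w)}\,\theta(w)^{-1}.
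\]
The lemma is the case $j=0$, and the case $j=s$ holds by definition. Let $j<s$, and set $a=\varphi_{j+1}(\bar w,0)$ and $b=\varphi_{j+1}(\bar w,1)$. By induction, $H(w,0),\dots,H(w,3)$ are the conjugates by $\theta(w)$ of $\gamma_0^a,\gamma_1^b,\gamma_2^a,\gamma_3^b$. Among the later times that begin with $w$, only $(w,4,\dots,4)$ is active, and it contributes $\theta(w)\gamma\theta(w)^{-1}$. The formula now follows from \eqref{eq:nand}.
\end{proof}

For the second step, let $k=p_1+\dots+p_s+3$. We divide $k$ components into $s$ \emph{rings}, ring $j$ having its positions indexed by $\Q{p_j}$, and a \emph{register} of three components. Ring $j$ \emph{shows} $i$ if it holds $1$ in position $i$ and $0$ elsewhere. A configuration is \emph{valid}, with time $t$, if ring $j$ shows $t_j$ for every $j$.

\medskip
Let $\sigma\in F(k,q)$ be the component permutation that rotates each ring one step forward and fixes the register. It preserves the set of valid configurations, and $\sigma^L=\id$. It adds $(1,\dots,1)$ to the time, so by the Chinese remainder theorem each valid configuration lies on a cycle of length exactly $L$.

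\begin{lemma}\label{lem:machine}
In polynomial time we can write a bijection $M\in F(k,q)$ as a product of $\sigma$ and of gates, so that $M\sim\sigma$ if $\Phi$ is false, and $\mu_L(M)=3L/q^k$ if $\Phi$ is true.
\end{lemma}

\begin{proof}
On invalid configurations, let $M$ agree with $\sigma$. On a valid configuration with time $t$, let $M$ apply $\lambda(t)$ to the register and replace $t$ by the next time, the last time being followed by the first.

\medskip
Suppose that $\Phi$ is false. By Lemma~\ref{lem:word}, every valid configuration lies on a cycle of $M$ of length $L$. So $M$ and $\sigma$ have the same number of cycles of each length, and $M\sim\sigma$. Suppose that $\Phi$ is true. Then $M^L$ fixes the invalid configurations and, at each time, acts on the register as a conjugate of $\gamma$. Thus it moves exactly $3L$ configurations. It remains to decompose $M$.

\begin{itemize}
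\item[(1)] \emph{The map $\Lambda$ that fixes the invalid configurations, and applies $\lambda(t)$ to the register of a valid configuration with time $t$, is a product of polynomially many gates.}

Let $P_{j,i}$ be the literal stating that position $i$ of ring $j$ holds $1$. Let $\Theta$ be the product of the maps $\theta_i^{P_{j,i}}$, acting on the register, for $1\leq j\leq s$ and $0\leq i\leq 3$, with larger $j$ acting first. Each factor is an even permutation on four components, so Lemma~\ref{lem:gates} applies to it. On a valid configuration with time $t$, the map $\Theta$ applies $\theta(t)$ to the register. Let $P$ state that the configuration is valid and that its time is active. Then $\Lambda=\Theta\,\gamma^P\,\Theta^{-1}$, and (1) follows from Lemma~\ref{lem:barrington}.

\item[(2)] \emph{Let $B_j$ subtract $1$ from $t_j$, modulo $p_j$, in each valid configuration such that $t_i\neq p_i-1$ for some $i>j$, and fix all other configurations. Then $B_j$ is a product of polynomially many gates.}

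Since $p_j$ is odd, subtracting $1$ in $\Q{p_j}$ is a product of $(p_j-1)/2$ cycles of length three. Consider one of them, $(a\,b\,c)$. Let $\tau$ be the $3$-cycle $100\mapsto010\mapsto001\mapsto100$ acting on positions $a,b,c$ of ring $j$. Let $P'$ state that the other positions of ring $j$ hold $0$, that every other ring shows some value, and that some ring $i>j$ does not show $p_i-1$. Then $\tau^{P'}$ applies $(a\,b\,c)$ to $t_j$ on the configurations described in (2), and fixes all the others. So $B_j$ is a product of such maps, and (2) follows from Lemma~\ref{lem:barrington}.
\end{itemize}

In the product $\sigma B_s\cdots B_1$, the factor $B_j$ acts before any ring $i>j$ is modified. Hence, on a valid configuration, this product adds $1$ to $t_j$ if $t_i=p_i-1$ for all $i>j$, and leaves $t_j$ unchanged otherwise. This is the passage to the next time. Therefore $M=\sigma B_s\cdots B_1\Lambda$.
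\end{proof}

For the third step, given a bijection $h\in F(m,q)$ and $T\geq 1$, we define $h^{[T]}\in F(Tm,q)$ by
\[
h^{[T]}(x^1,\dots,x^T)=(h(x^T),x^1,\dots,x^{T-1}),\qquad x^1,\dots,x^T\in Q^m.
\]
If $h\sim h'$ then $h^{[T]}\sim h'^{[T]}$, by applying the same isomorphism to every $x^i$. If $h$ is a component permutation then so is $h^{[T]}$. Moreover $(h^{[T]})^T=h\times\dots\times h$, so
\begin{equation}\label{eq:root}
\mu_r(h)\leq\mu_{Tr}(h^{[T]})\leq T\mu_r(h).
\end{equation}

Call a bijective network \emph{elementary} if $q\geq 3$ and it has degree at most two, or if $q=2$ and each of its local functions has the form $x_a+\psi(x_b,x_c)$. Gates and component permutations are elementary. The conjugation in the next proof is an instance of retiming \cite{LS91}.

\begin{lemma}\label{lem:pipeline}
In polynomial time we can compute the tables of an elementary network $g$, with at least $s$ components, such that:
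\begin{itemize}
\item if $\Phi$ is false, then $g$ is isomorphic to a component permutation;
\item if $\Phi$ is true, then $0<\mu_r(g)<1/(2q)$ for some $r$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:machine}, $M=M_T\cdots M_1$ where $T$ is polynomial and each $M_i$ is elementary. The network
\[
g(x^1,\dots,x^T)=\bigl(M_T(x^T),M_1(x^1),\dots,M_{T-1}(x^{T-1})\bigr)
\]
is then elementary. Let $\pi_1=\id$, let $\pi_{i+1}=M_i\pi_i$ for $1\leq i<T$, and let $\pi=\pi_1\times\dots\times\pi_T$. We have
\[
g(\pi(x))=\bigl(M(x^T),\pi_2(x^1),\dots,\pi_T(x^{T-1})\bigr)=\pi(M^{[T]}(x)),
\]
so $g\sim M^{[T]}$. If $\Phi$ is false, this gives $g\sim\sigma^{[T]}$. If $\Phi$ is true, \eqref{eq:root} gives
\[
0<\mu_{TL}(g)\leq\frac{3TL}{q^k}\leq T\prod_{j=1}^s\frac{p_j}{2^{p_j}}\leq T\Bigl(\frac{5}{32}\Bigr)^s,
\]
which is less than $1/(2q)$ because $s$ is large.
\end{proof}

The last step concerns only the Boolean alphabet, where elementary networks may have degree three. There we trade bijectivity for a smaller degree.

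\begin{lemma}\label{lem:one}
In polynomial time we can compute the tables of a network $g$, of degree at most two and rank at least $2^s$, such that:
\begin{itemize}
\item if $\Phi$ is false, then $\Delta(g)\leq 1$;
\item if $\Phi$ is true, then $0<\mu_r(g)<1/q$ for some $r$, and hence $\Delta(g)>1$.
\end{itemize}
\end{lemma}

\begin{proof}
The final implication is Lemma~\ref{lem:gap}. Let $h\in F(m,q)$ be the network of Lemma~\ref{lem:pipeline}. If $q\geq 3$ we take $g=h$. If $q=2$ then, $h$ being elementary, we can write $h(x)=h'(x)+h''(x)$ with $\deg(h')\leq 1$ and $\deg(h'')\leq 2$. For $x,y,z\in Q^m$, let
\[
g(x,y,z)=\bigl(h'(y)+z,\;x,\;h''(x)\bigr).
\]
This network has degree at most two. Its image consists of the $2^{2m}$ configurations $(x,y,h''(y))$, and each of them has exactly $2^m$ pre-images. If we identify $(x,y,h''(y))$ with $(x,y)$, then $g$ acts on its image as $(x,y)\mapsto(h(y),x)$, which is $h^{[2]}$. So the dynamics of $g$ is obtained from the cycles of $h^{[2]}$ by attaching $2^m-1$ leaves to each vertex. In other words,
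\[
g\sim h^{[2]}\times\kappa,
\]
where $\kappa\in F(m,2)$ is constant. If $\Phi$ is false then $h^{[2]}$ is isomorphic to a component permutation, so $\Delta(g)\leq 1$. If $\Phi$ is true then $0<\mu_r(h)<1/4$ for some $r$. By \eqref{eq:root}, $\mu_{2r}(g)=\mu_{2r}(h^{[2]})$ lies strictly between $0$ and $1/2$.
\end{proof}

This settles Theorem~\ref{thm:fixed} for $d=1$.

\subsection{Case $d\geq 2$}

We pass from degree one to degree $d$ with the following operation.

\begin{definition}[$g^{+d}$]
For $g\in F(m,q)$ and $d\geq 2$, the network $g^{+d}\in F(m+d-1,q)$ is given, for $z\in Q^{d-1}$ and $y\in Q^m$, by
\[
g^{+d}(z,y)=
\begin{cases}
(\ONE,g(y))&\text{if }z=\ONE,\\
(\ZERO,\ZERO)&\text{otherwise.}
\end{cases}
\]
\end{definition}

The dynamics of $g^{+d}$ is the disjoint union of the dynamics of $g$ and of a star whose center is a fixed point. Clearly $\deg(g^{+d})\leq\deg(g)+d-1$, and $g\sim h$ implies $g^{+d}\sim h^{+d}$. Here is the rigidity lemma announced in the introduction.

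\begin{lemma}\label{lem:rigidity}
Let $d\geq 2$ and let $g\in F(m,q)$ have rank at least $2^{2q^4}$. Then $\Delta(g^{+d})\leq d$ if and only if $\Delta(g)\leq 1$.
\end{lemma}

In a network of degree at most $d$, the set on which a local function takes a given value is a union of subcubes of codimension $d$. This observation is used in \cite{BPPR23}, and then in \cite{A25}, to obtain divisibility conditions that survive isomorphism. We need more than divisibility, namely the exact position of these subcubes, and the following lemma provides it.

\begin{lemma}\label{lem:cubes}
Let $X\subseteq Q^n$ have size $q^{n-d+1}$. If $X$ is the union of $N\geq 2q^4$ distinct subcubes of codimension $d$, then $X$ is a subcube of codimension $d-1$.
\end{lemma}

\begin{proof}
Let $\mathcal{F}$ be the family of these subcubes and let $u=q^{n-d}$ be their common size, so that $|X|=qu$. Say that two members of $\mathcal{F}$ are \emph{adjacent} if they intersect and share exactly $d-1$ literals. Adjacent members have $u/q$ common configurations, while distinct non-adjacent members have at most $u/q^2$.

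\begin{itemize}
\item[(1)] \emph{Some $C_0\in\mathcal{F}$ is adjacent to at least $q^4$ members.}

Let $B$ be the number of ordered pairs of distinct non-adjacent members. The Cauchy--Schwarz inequality, applied to the number of members containing each $x\in X$, gives
\[
(Nu)^2\leq|X|\sum_{C,C'\in\mathcal{F}}|C\cap C'|\leq qu^2\Bigl(N+\frac{N^2-B}{q}+\frac{B}{q^2}\Bigr).
\]
This simplifies to $B(1-1/q)\leq qN$, so $B\leq 2qN$. Hence some $C_0$ is adjacent to at least $N-2q-1\geq q^4$ members.
\end{itemize}

Each member adjacent to $C_0$ \emph{omits} exactly one literal of $C_0$.

\begin{itemize}
\item[(2)] \emph{Some literal of $C_0$ is omitted by at least $q^3$ members adjacent to $C_0$.}

If such a member $C$ omits the literal $\ell$, then $C\setminus C_0$ has size $u(1-1/q)$. Its configurations violate $\ell$ and satisfy all the other literals of $C_0$. So these sets are disjoint for distinct $\ell$. If $b$ literals are omitted in all, then $u+bu(1-1/q)\leq|X|=qu$, that is, $b\leq q$. Now (2) follows from (1).
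\end{itemize}

Let $K$ be the subcube of codimension $d-1$ obtained from $C_0$ by dropping the literal given by (2). At least $q^3$ members of $\mathcal{F}$ are obtained by adding one literal to $K$. The added literals are distinct, so they involve at least $q^2$ components. A configuration of $K\setminus X$ violates all of them. Since $|K|=|X|$, we get
\[
|X\setminus K|=|K\setminus X|\leq qu(1-1/q)^{q^2}\leq qe^{-q}u<u/2.
\]
Suppose that some $C\in\mathcal{F}$ is not contained in $K$. Then some literal of $K$ is not a literal of $C$, and at most $u/q$ configurations of $C$ satisfy it. So $|C\setminus K|\geq u/2$, against the last inequality. Thus $X\subseteq K$, and $X=K$ since the two sets have the same size.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigidity}]
If $g\sim h$ with $\deg(h)\leq 1$, then $g^{+d}\sim h^{+d}$ and $\deg(h^{+d})\leq d$.

\medskip
Conversely, let $n=m+d-1$, and let $h\sim g^{+d}$ have degree at most $d$. There are a set $X\subseteq Q^n$ of size $q^m=q^{n-d+1}$ and a configuration $x^*\notin X$ with the following properties: $h(x)=x^*$ for all $x\notin X$, we have $h(X)\subseteq X$, and the dynamics of $h$ on $X$ is isomorphic to that of $g$.

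\medskip
For each component $i$, choose a set of $d$ components containing those on which $h_i$ depends. For each $a\neq x^*_i$, partition $h_i^{-1}(a)$ into subcubes that fix these $d$ components. Let $\mathcal{F}$ be the set of all the subcubes obtained in this way. Their union is $\{x\mid h(x)\neq x^*\}=X$. Moreover, $h(x)$ is determined by the set of members of $\mathcal{F}$ that contain $x$. So the rank of $g$ is at most $2^{|\mathcal{F}|}$, and $|\mathcal{F}|\geq 2q^4$. By Lemma~\ref{lem:cubes}, $X$ is a subcube fixing a set $Z$ of $d-1$ components.

\medskip
The restriction of $h$ to $X$ is therefore a network on the $m$ components outside $Z$, and it is isomorphic to $g$. We check that its degree is at most one. Let $i\notin Z$ be such that $h_i$ is not constant. There is $x$ with $h_i(x)\neq x^*_i$, and necessarily $x\in X$. Changing $x_j$ for any $j\in Z$ takes us out of $X$, and so changes the value of $h_i$ to $x^*_i$. Hence $h_i$ depends on all the $d-1$ components of $Z$, and thus on at most one other. We conclude that $\Delta(g)\leq 1$.
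\end{proof}

To finish the proof of Theorem~\ref{thm:fixed}, take $g$ as in Lemma~\ref{lem:one}, with $s\geq 2q^4$. The network $g^{+d}$ has degree at most $d+1$, and its tables are computable in polynomial time. By Lemma~\ref{lem:rigidity}, $\Delta(g^{+d})\leq d$ if and only if $\Phi$ is false.

\section{Large degree}\label{sec:large}

Theorem~\ref{thm:large} needs only a padding argument, because the rank required in Lemma~\ref{lem:rigidity} is the same for all $d$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $g\in F(m,q)$ be given by Lemma~\ref{lem:one}. Fix an integer $c\geq 1/\varepsilon$, and set $n=m^c$ and $d=d(n)$. Since $s$ is large, so is $n$, and therefore $d\geq 1$ and $n-d+1>n^\varepsilon\geq m$. We can thus form $h=g\times\id\in F(n-d+1,q)$.

\medskip
If $\Phi$ is false then $\Delta(h)\leq 1$. If $\Phi$ is true then $\Delta(h)>1$ by Lemma~\ref{lem:gap}, because $\mu_r(h)=\mu_r(g)$ for all $r$. Let $f=h$ if $d=1$, and $f=h^{+d}$ otherwise. Then $f\in F(n,q)$, and a circuit for $f$ is computable in polynomial time. The rank of $h$ is at least $2^s$, so by Lemma~\ref{lem:rigidity} we have $\Delta(f)\leq d$ if and only if $\Phi$ is false.
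\end{proof}

\section{Small classes}\label{sec:small}

We now prove Theorem~\ref{thm:small}. For an arbitrary small class we have no analogue of Lemma~\ref{lem:gap}, so we count instead. We build a large family of networks whose members are all isomorphic when $\Phi$ is false, and pairwise non-isomorphic when $\Phi$ is true. We keep the notation $k$, $L$, $\gamma$ and $\lambda$ of Section~\ref{sec:fixed}.

\begin{lemma}\label{lem:family}
Fix an integer $c\geq 1$, and let $n=2k$ and $N=n^c+n$. For $s$ large enough, there are bijections $f_S\in F(n,q)$, indexed by the subsets $S$ of $\{2,\dots,N+1\}$, such that:
\begin{itemize}
\item a circuit for $f_S$ is computable from $\Phi$ and $S$ in polynomial time;
\item if $\Phi$ is false, then every $f_S$ is isomorphic to a component permutation;
\item if $\Phi$ is true, then the $f_S$ are pairwise non-isomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
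Divide the $n$ components into rings of lengths $3,p_1,\dots,p_s$, a register $y\in Q^3$ and a second register $z\in Q^{k-3}$. A configuration is valid if each ring shows a value. It then displays a pair $(t_0,t)$, where $t_0\in\Q{3}$ and $t$ is a time. Let $\sigma'$ rotate every ring one step forward and fix both registers. The ring lengths are pairwise coprime, so every valid configuration lies on a cycle of $\sigma'$ of length $3L$. No cycle of $\sigma'$ is longer.

\medskip
Since $s$ is large, $q^{k-3}\geq(N+1)^2$. Using the lexicographically first elements of $Q^{k-3}$, we can thus define a permutation $\rho$ of $Q^{k-3}$ that has one cycle of length $j$ for each $j\in S$ and fixes everything else. It is described by a table of polynomial size. Fix $a\in Q^3$ with $\gamma(a)\neq a$.

\medskip
On invalid configurations, $f_S$ agrees with $\sigma'$. On a valid configuration displaying $(t_0,t)$, it performs three operations in turn:
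\begin{itemize}
\item it replaces $y$ by $\lambda(t)(y)$;
\item if $t$ is the last time and the new value of $y$ is $a$, it applies $\rho$ to $z$ when $t_0=0$, and $\rho^{-1}$ when $t_0=1$;
\item it replaces $(t_0,t)$ by the next pair in the cyclic lexicographic order.
\end{itemize}
Each operation permutes the valid configurations, so $f_S$ is a bijection. It can be evaluated in polynomial time from $\Phi$ and $S$, which gives the circuit.

\medskip
Let $R$ be the permutation of the pairs $(y,z)$ induced by $3L$ steps of $f_S$, starting from the first pair $(t_0,t)$. The cycles of $f_S$ on valid configurations correspond to the cycles of $R$, with lengths multiplied by $3L$. Let $v\in\{0,1\}$ be the truth value of $\Phi$. By Lemma~\ref{lem:word}, $R$ sends $y$ to $\gamma^{3v}(y)=y$. It applies $\rho$ to $z$ if $\gamma^v(y)=a$, and then $\rho^{-1}$ if $\gamma^{2v}(y)=a$.

\medskip
If $v=0$ then $R=\id$, and so $f_S\sim\sigma'$. If $v=1$ then $R$ acts on $z$ as $\rho$ for one value of $y$, as $\rho^{-1}$ for another, and trivially for the rest. In that case the cycle lengths of $f_S$ exceeding $3L$ are exactly the numbers $3Lj$ with $j\in S$. So the dynamics of $f_S$, up to isomorphism, determines $S$.
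\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $c$ be a positive integer such that $\mathcal{C}$ has at most $2^{n^c}$ members in $F(n,q)$ for all large $n$. From $w$, compute a formula $\Phi$ that is false if and only if $w\in A$. Choose $S$ uniformly at random and output the circuit for $f_S$ given by Lemma~\ref{lem:family}. If $w\in A$, then $f_S$ is isomorphic to a component permutation. If $w\notin A$, each member of $\mathcal{C}$ is isomorphic to $f_S$ for at most one $S$. So the probability that some member is isomorphic to $f_S$ is at most $2^{n^c}/2^N=2^{-n}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\begin{itemize}
\item In the proof of Lemma~\ref{lem:pipeline}, we have $g\sim\sigma^{[T]}$ if and only if $\Phi$ is false. So it is \PSPACE-complete to decide whether two given networks are isomorphic, even when one is a component permutation and the other is a bijection of degree at most two (three if $q=2$).

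\item For some classes the randomness in Theorem~\ref{thm:small} can be removed. Give $Q$ the structure of an abelian group, and call a network affine if it is the sum of an endomorphism of $Q^n$ and a constant. If $f$ is affine, the solutions of $f^{r+1}(x)=f(x)$ form a coset of a subgroup or the empty set, so $\mu_r(f)=0$ or $\mu_r(f)\geq 1/2$. By Lemma~\ref{lem:pipeline}, it is therefore \PSPACE-hard, under deterministic reductions, to decide whether a network is isomorphic to an affine one, or to a linear one.

\item For $d\geq 2$, our deterministic reduction produces networks that are not bijective, and it only separates $\Delta(f)\leq d$ from $\Delta(f)=d+1$. Theorem~\ref{thm:small} gives bijections and an unbounded gap, but with randomness. Can both be obtained deterministically?

\item The argument at the start of Section~\ref{sec:fixed} still runs in polynomial space when $d(n)=O(\log n)$, so in that range the problem of Theorem~\ref{thm:large} is \PSPACE-complete. For larger $d(n)$, guessing a network and an isomorphism places it in $\mathsf{NEXP}$. We do not know whether it is $\mathsf{NEXP}$-complete for $d(n)=\lceil n/2\rceil$.
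\end{itemize}

\end{document}
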